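\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\me}{\mathrm{me}}
\newcommand{\ve}{\varepsilon}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\Beta}{\mathrm{Beta}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{assumption*}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Convex minorants of L\'evy meanders]{A short proof of the stick-breaking
law for the convex minorants of L\'evy meanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

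\begin{abstract}
Gonz\'alez C\'azares, Mijatovi\'c and Uribe Bravo showed that, if a L\'evy process
is positive with the same probability at all times, then the faces of the convex
minorant of its meander form a marked Dirichlet process. We give a short,
self-contained proof. The cyclic lemma yields a convolution equation for the
Legendre transform of the path. When the path is conditioned to stay above $-\ve$
and $\ve\downarrow0$, this equation becomes the stick-breaking recursion. The proof
uses neither a splitting at the minimum nor excursion theory, and it replaces the
integrability of the characteristic function by the absence of atoms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and motivation}
The meander of a L\'evy process $X$ is the process conditioned to stay positive up
to a fixed time $T$. Its increments are not exchangeable and its marginals are
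rarely explicit, yet its convex minorant can have a very simple law. Suppose that
$\P(X_t>0)=\rho>0$ for all $t>0$, as for stable processes. Under a regularity
assumption, Gonz\'alez C\'azares, Mijatovi\'c and Uribe Bravo~\cite[Thm~3]{GMU}
proved that the lengths of the faces of the minorant, in size-biased order, form a
$\Beta(1,\rho)$ stick-breaking process. Given the lengths, the heights are
independent, and a face of length $s$ has the height of $X_s$ conditioned to be
positive. This theorem is the basis of all the simulation algorithms in~\cite{GMU}.

The statement involves only the marginals of $X$, but its proof draws on a good deal
of fluctuation theory. This suggests the question (Q): \emph{can the law of the
minorant be read off directly from the definition of the meander?}

\subsection{Contributions}
We answer (Q) with a new proof of~\cite[Thm~3]{GMU}, stated as
Theorem~\ref{thm:main} below. We encode the convex minorant by its Legendre
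transform $a\mapsto\sup_{s\le t}(as-X_s)$. This transform is a sum over the faces,
it is continuous in the path and it is monotone in $t$. Its value at $a=0$ is minus
the infimum of $X$, the variable on which we must condition.

The proof has two steps. First, the cyclic lemma shows that one face can be split
off the transform (Lemma~\ref{lem:face}). Second, we restrict the resulting equation
to paths that stay above $-\ve$. The term in which the face has negative height then
vanishes as $\ve\downarrow0$, and what remains is the stick-breaking recursion
(Proposition~\ref{prop:limit}).

Both steps are proved in full, and no property of the meander other than its
definition is used. Besides textbook analysis and probability, we quote one fact:
the stick-breaking law is invariant under size-biased permutation. It serves only to
put the faces in order at the very end, and~\cite{GMU} uses it for the same purpose.

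\subsection{Connections with the literature}

\subsubsection{Convex minorants of L\'evy meanders}
The Brownian case was first treated, in a different form, by Pitman and
Ross~\cite{PR}. The only earlier proof of the general theorem known to us is the one
in~\cite{GMU}. It has three ingredients: (I) the law of the convex minorant of the
unconditioned process~\cite[Thm~1]{PU}; (II) a decomposition of Dirichlet processes,
which separates the faces before and after the minimum; (III) the theorem that, given
the time of the minimum, the post-minimum process is a meander~\cite[Thm~2]{UB}.
Ingredient (I) has since received an elementary proof~\cite[Thm~11]{GM}, based on the
convergence of piecewise linear convex functions. Ingredient (III) rests on the
theory of L\'evy processes conditioned to stay positive~\cite{CD05,CD10}, and hence
on excursion theory. It is also the source of the regularity assumption
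in~\cite{GMU}. Our proof replaces (I) by the one-page Lemma~\ref{lem:face} and needs
neither (II) nor (III).

\subsubsection{Convex minorants of random walks and L\'evy processes}
The combinatorics in Lemma~\ref{lem:face} is classical. The cyclic
lemma~\eqref{eq:cyclic} is Spitzer's~\cite[Thm~2.1]{Sp}. Formula~\eqref{eq:product}
belongs to the work of Sparre Andersen~\cite{SA}, Spitzer~\cite{Sp} and
Goldie~\cite{Go}; for the form used here see Abramson and Pitman~\cite[Sec.~2]{AP}.
The statement of Lemma~\ref{lem:face} is a one-step version of~\cite[Thm~1]{PU}. The
idea of passing to the limit in the whole minorant, rather than face by face, is
from~\cite{GM}, where the joint law of the suprema of $X$ under several drifts is
deduced from the law of the minorant. We argue in the opposite direction, so that
the passage to the limit needs only the convergence of maxima over a grid.

\subsubsection{Convolution equations}
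Equations of the type~\eqref{eq:limit} are known for the entrance law of the
excursion measure of the reflected process; see Alili and Chaumont~\cite{AC} and
Chaumont and Ma{\l}ecki~\cite[Thm~2.1]{CM}. A related equation for the distribution
function of the extrema appears in~\cite[Sec.~2.2]{CWX}. The limits of ratios of
survival probabilities that arise in our proof are also known through excursion
theory~\cite{CD05}. We use none of these results. What appears to be new is the use
of such an equation, for the whole Legendre transform, to carry out the conditioning
and identify its limit at the same time.

\subsection{Organisation}
Section~\ref{sec:law} states Proposition~\ref{prop:limit} and deduces
Theorem~\ref{thm:main} from it. Section~\ref{sec:proofs} proves the proposition.
Appendix~\ref{app:fdd}, which the proof does not need, shows that the theorem also
holds when the meander is defined through finite-dimensional distributions.

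\section{The law of the convex minorants of L\'evy meanders}\label{sec:law}

\subsection{Convex minorants and Legendre transforms}
Let $f:[0,T]\to\R$ be c\`adl\`ag and let $C=C(f)$ be the greatest convex function
below $f$. A \emph{face} of $C$ is a maximal interval $(g,d)$ on which $C$ is affine.
It has \emph{length} $d-g$ and \emph{height} $C(d)-C(g)$. We call $C$
\emph{piecewise linear} if the lengths of its faces add up to $T$. Let $\mu_f$ be the
image of Lebesgue measure on $(0,T)$ under the right derivative $C'$. Write
$x^\pm=\max\{\pm x,0\}$ and set
\[
f^*(a)=\sup_{s\in[0,T]}(as-f(s)),\qquad h_{s,x}(a)=(as-x)^+,\qquad a\in\R.
\]

\begin{lem}\label{lem:legendre}
If $f(0)=0$ and $f(T)=f(T-)$, then $C$ is continuous, it agrees with $f$ at $0$ and
$T$, and $f^*(a)=\int(a-b)^+\mu_f(db)$. In particular, the right derivative of $f^*$
is the distribution function of $\mu_f$.
\end{lem}

\begin{proof}
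The function $f$ is bounded and is continuous at $0$ and $T$. So, for any $\eta>0$,
there are lines below $f$ through $(0,-\eta)$ and through $(T,f(T)-\eta)$. Since $C$
lies between these lines and $f$, the first two claims follow. Hence
$as-C(s)=\int_0^s(a-C'(r))\,dr$. The integrand is nonincreasing, so
$C^*(a)=\int_0^T(a-C'(r))^+dr$. Finally, $f^*=C^*$ because $f$ and $C$ have the same
affine minorants.
\end{proof}

For such $f$, a face of length $s$ and height $x$ is the same thing as an atom of
$\mu_f$ of mass $s$ at the point $x/s$. Thus $C$ is piecewise linear if and only if
$\mu_f$ is purely atomic, and in that case
\begin{equation}\label{eq:additive}
f^*=\sum_{\text{faces }(s,x)}h_{s,x}.
\end{equation}

\subsection{Marked stick-breaking and conditioned paths}
Let $X$ be a L\'evy process with c\`adl\`ag paths and $X_0=0$, and put
$\un X_t=\inf_{s\le t}X_s$. We work under two assumptions.

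\begin{assumption*}[D]
For every $t>0$, the law of $X_t$ has no atoms.
\end{assumption*}

\begin{assumption*}[P]
There is $\rho\in(0,1]$ such that $\P(X_t>0)=\rho$ for every $t>0$.
\end{assumption*}

Fix $T>0$ and let $(\beta_n)_{n\in\N}$ be iid with law $\Beta(1,\rho)$, that is, with
density $\rho(1-y)^{\rho-1}$ on $(0,1)$. Set $L_0=T$, $\ell_n=\beta_nL_{n-1}$ and
$L_n=L_{n-1}-\ell_n$, and note that $L_n\to0$ a.s. Given the lengths, let the $\xi_n$
be independent, where $\xi_n$ has law $\P(X_s\in\cdot\,|\,X_s>0)$ with $s=\ell_n$.
Equivalently, given the first $n$ pairs and $L_n=t$, the pair
$(\ell_{n+1},\xi_{n+1})$ has law
\begin{equation}\label{eq:kernel}
t^{-\rho}(t-s)^{\rho-1}\,ds\,\P(X_s\in dx),\qquad 0<s<t,\quad x>0.
\end{equation}
If $G(s,\cdot)$ is the quantile function of $X_s$, we may take
$\xi_n=G(\ell_n,V_n)$, with $(V_n)_{n\in\N}$ iid uniform on $(1-\rho,1)$ and
independent of the lengths. So the law of $T^{-1}\sum_n\ell_n\delta_{\xi_n}$ is, by
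definition, the marked Dirichlet law $\D_{(T,\rho U(1-\rho,1),G)}$
of~\cite[Sec.~2.2]{GMU}.

Denote the Legendre transform of the path of $X$ on $[0,t]$ by
\[
H_t(a)=\sup_{s\in[0,t]}(as-X_s),\qquad a\in\R.
\]
It is nonnegative and nondecreasing in $t$, and $H_t(0)=-\un X_t$. Equality and
convergence in law of random functions of $a$ always refer to finite-dimensional
distributions. The following result is proved in Section~\ref{sec:proofs}.

\begin{prop}\label{prop:limit}
Assume {\normalfont(D)} and {\normalfont(P)}. Then $\P(\un X_T>-\ve)>0$ for all
$\ve>0$. As $\ve\downarrow0$, the law of $H_T$ given $\{\un X_T>-\ve\}$ converges to
the law of $\sum_{n=1}^\infty h_{\ell_n,\xi_n}$.
\end{prop}

The series is finite, since its value at $a$ is at most $a^+T$.

\subsection{L\'evy meanders and their convex minorants}
As in~\cite[Sec.~2.3]{GMU}, the \emph{meander} $X^{\me,T}$ is the weak limit, as
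$\ve\downarrow0$, of $(X_t)_{t\in[0,T]}$ conditioned on $\{\un X_T>-\ve\}$. The limit
is taken in the Skorokhod space $D[0,T]$; for its construction
see~\cite{CD05,CD10} and also Appendix~\ref{app:fdd}. Faces are listed in
\emph{size-biased order} if they are drawn successively without replacement, with
probabilities proportional to their lengths.

\begin{thm}\label{thm:main}
Let $X$ satisfy {\normalfont(D)} and {\normalfont(P)}, and let $X^{\me,T}$ be its
meander on $[0,T]$. Then $C(X^{\me,T})$ is a.s.\ piecewise linear with infinitely
many faces. Their lengths and heights, in size-biased order, satisfy
\begin{equation}\label{eq:main}
\big((\ell_n^\me,\xi_n^\me)\big)_{n\in\N}\eqd\big((\ell_n,\xi_n)\big)_{n\in\N}.
\end{equation}
In particular,
$T^{-1}\sum_{n=1}^\infty\ell_n^\me\delta_{\xi_n^\me}\sim\D_{(T,\rho U(1-\rho,1),G)}$.
\end{thm}

\begin{proof}
If $\lambda$ is an increasing homeomorphism of $[0,T]$, then
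\[
|f^*(a)-g^*(a)|\le\|f-g\circ\lambda\|_\infty+|a|\,\|\lambda-\mathrm{id}\|_\infty .
\]
So $f\mapsto f^*(a)$ is continuous on $D[0,T]$, and Proposition~\ref{prop:limit}
gives $(X^{\me,T})^*\eqd\sum_nh_{\ell_n,\xi_n}$. The set
$\{f:f(0)=0,\ f(T)=f(T-)\}$ is closed in $D[0,T]$ and has probability one under each
conditional law. Hence Lemma~\ref{lem:legendre} applies to the meander a.s. Taking
right derivatives in $a$, we obtain the identity of random measures
\[
\mu_{X^{\me,T}}\eqd\sum_{n=1}^\infty\ell_n\delta_{\xi_n/\ell_n}.
\]
By (D), the slopes $\xi_n/\ell_n$ are a.s.\ distinct. Since atoms correspond to
faces, $C(X^{\me,T})$ is piecewise linear and its set of faces has the law of
$\{(\ell_n,\xi_n):n\in\N\}$. This proves all the claims except for the order
in~\eqref{eq:main}.

For the order, recall that a size-biased permutation of the $\Beta(1,\rho)$
stick-breaking sequence $(\ell_n)_{n\in\N}$ has the same law as the sequence itself
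(see~\cite{Pi96} or~\cite[Sec.~3.2]{Pi06}). Given the lengths, this permutation is
independent of the heights. The permuted heights are therefore still conditionally
independent, each with the law prescribed by its own length, and~\eqref{eq:main}
follows.
\end{proof}

\begin{rem}
(i) In~\cite[Thm~3]{GMU} it is assumed that (P) holds and that
$\int_\R|\E e^{iuX_t}|\,du<\infty$ for all $t>0$. The latter condition gives $X_t$ a
density and so implies (D). Thus Theorem~\ref{thm:main} contains that result,
including the case $\rho=1$.\\
(ii) By Lemma~\ref{lem:legendre}, $X^{\me,T}_T=\sum_n\xi_n^\me$. If $X$ is strictly
$\alpha$-stable, separating the first term and scaling gives
$X_1^{\me,1}\eqd(1-\beta_1)^{1/\alpha}X_1^{\me,1}+\beta_1^{1/\alpha}S$. Here $S$ has
the law of $X_1$ given $X_1>0$, and the three variables on the right are independent.
This is the perpetuity that drives the algorithms in~\cite{GMU}. We do not revisit
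those algorithms or their running times.
\end{rem}

\section{Proofs and technical results}\label{sec:proofs}

\subsection{Splitting off one face}

\begin{lem}\label{lem:face}
Assume {\normalfont(D)} and fix $t>0$. Let $Y$ be a copy of $X$ and let $U$ be
uniform on $(0,t)$, with $X$, $Y$ and $U$ independent. Then
$H_t\eqd h_{U,Y_U}+H_{t-U}$.
\end{lem}

\begin{proof}
Fix $n\in\N$, put $\delta=t/n$ and consider the random walk $S_j=X_{j\delta}$. Its
linear interpolation on $[0,j\delta]$ has Legendre transform
$H^\delta_j(a)=\max_{0\le i\le j}(ai\delta-S_i)$. A nontrivial linear combination of
independent atomless variables is atomless, so distinct chords of the walk have
distinct slopes a.s.

Call a block of consecutive steps \emph{good} if, at all interior times of the block,
the walk is strictly above the chord of the block. Exactly one cyclic rotation of the
first $m$ steps is good, namely the one that starts at the unique minimiser of
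$S_i-iS_m/m$, $0\le i<m$. Rotations preserve both $S_m$ and the joint law of the
steps. Hence
\begin{equation}\label{eq:cyclic}
\P(\text{the first $m$ steps form a good block},\ S_m\in dx)=\P(S_m\in dx)/m.
\end{equation}

The faces of the convex minorant on $[0,j\delta]$ consist of $m_1,\dots,m_k$ steps,
in chronological order, exactly when these $k$ consecutive blocks are good and their
chords have increasing slopes. The blocks are independent. Let $Y^1,Y^2,\dots$ be
independent copies of $X$, and write $x_i=Y^i_{m_i\delta}$ and
$\eta_i=h_{m_i\delta,x_i}$. Let $F$ be a bounded measurable function of finitely many
values of its argument. By~\eqref{eq:additive} and~\eqref{eq:cyclic},
\begin{equation}\label{eq:product}
\begin{split}
\E F(H_j^\delta)
&=\sum_{k\ge0}\ \sum_{m_1+\dots+m_k=j}
\frac{\E[F(\eta_1+\dots+\eta_k);\,x_1/m_1<\dots<x_k/m_k]}{m_1\cdots m_k}\\
&=\sum_{k\ge0}\ \sum_{m_1+\dots+m_k=j}
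\frac{\E F(\eta_1+\dots+\eta_k)}{k!\,m_1\cdots m_k},
\end{split}
\end{equation}
where all $m_i\ge1$ and the term $k=0$ is present only when $j=0$. The second
equality holds because, after relabelling the blocks, each of the $k!$ orderings of
the slopes gives the same sum.

Take $j=n$ and multiply the last expression by $n=m_1+\dots+m_k$. By symmetry, this
factor may be replaced by $km_1$, which changes the denominator to
$(k-1)!\,m_2\cdots m_k$. For fixed $m_1=m$ and given $Y^1$, the remaining sum
is~\eqref{eq:product} with $j=n-m$ and the function $F(\eta_1+\cdot)$. Therefore
\[
\E F(H^\delta_n)=\frac1n\sum_{m=1}^n\E F\big(h_{m\delta,Y_{m\delta}}+H^\delta_{n-m}\big).
\]
In other words, $H^\delta_n\eqd h_{N\delta,Y_{N\delta}}+H^\delta_{n-N}$ with
$N=\lceil U/\delta\rceil$.

Let $n\to\infty$. Then $N\delta\to U$ from the right. The transforms $H_n^\delta$ and
$H^\delta_{n-N}$ are maxima over the grid points in $[0,t]$ and $[0,t-U]$,
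respectively. The paths are right-continuous, $t$ is a grid point, and $X$ a.s.\ does
not jump at the independent time $t-U$. So the two sides converge a.s., at every $a$,
to $H_t$ and $h_{U,Y_U}+H_{t-U}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:limit}}
Fix $a_1,\dots,a_d\in\R$ and $c_1,\dots,c_d\ge0$. For $h:\R\to[0,\infty)$ put
$\Phi(h)=\exp(-\sum_ic_ih(a_i))$, so that $0\le\Phi\le1$ and
$\Phi(h+\tilde h)=\Phi(h)\Phi(\tilde h)$. For $t\in(0,T]$ define
\[
p_\ve(t)=\P(H_t(0)<\ve),\qquad
u_\ve(t)=\E[\Phi(H_t);H_t(0)<\ve],\qquad
w(t)=\E[\Phi(h_{t,X_t});X_t>0].
\]
The functions $p_\ve$ and $u_\ve$ are nonincreasing. By the continuity theorem for
Laplace transforms, it suffices to show that $p_\ve(T)>0$ and
\begin{equation}\label{eq:goal}
\lim_{\ve\downarrow0}\frac{u_\ve(T)}{p_\ve(T)}
=\E\,\Phi\Big(\sum_{n=1}^\infty h_{\ell_n,\xi_n}\Big).
\end{equation}

\smallskip\noindent\emph{Step 1: a convolution inequality.}
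Since $h_{s,x}(0)=x^-$, Lemma~\ref{lem:face} gives
\[
tu_\ve(t)=\int_0^t\E\big[\Phi(h_{s,Y_s})\Phi(H_{t-s});\ Y_s^-+H_{t-s}(0)<\ve\big]\,ds.
\]
The part of the expectation on $\{Y_s>0\}$ equals $w(s)u_\ve(t-s)$. On $\{Y_s\le0\}$,
the event in the display forces $Y_s>-\ve$ and $H_{t-s}(0)<\ve$. Hence
\begin{equation}\label{eq:conv}
0\le tu_\ve(t)-\int_0^tw(s)u_\ve(t-s)\,ds
\le\int_0^t\P(-\ve<X_s\le0)\,p_\ve(t-s)\,ds.
\end{equation}
Taking all $c_i=0$ and using (P), we see that~\eqref{eq:conv} also holds with
$(p_\ve,\rho)$ in place of $(u_\ve,w)$.

\smallskip\noindent\emph{Step 2: the limit equation.}
Put $I_\ve(t)=\int_0^tp_\ve(s)\,ds$, which is positive because $p_\ve(0+)=1$. Step~1
and the monotonicity of $p_\ve$ give
\begin{equation}\label{eq:two}
\rho I_\ve(t)\le tp_\ve(t)\le I_\ve(t).
\end{equation}
The first inequality shows that $p_\ve(t)>0$ and that $t^{-\rho}I_\ve(t)$ is
nondecreasing. The second then yields a bound that is integrable and free of $\ve$:
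\begin{equation}\label{eq:dom}
\frac{u_\ve(t)}{I_\ve(T)}\le\frac{p_\ve(t)}{I_\ve(T)}
\le\frac{I_\ve(t)}{tI_\ve(T)}\le T^{-\rho}t^{\rho-1},\qquad t\in(0,T].
\end{equation}

By Helly's selection theorem, any sequence $\ve\downarrow0$ has a subsequence along
which the monotone functions $u_\ve/I_\ve(T)$ and $p_\ve/I_\ve(T)$ converge at every
point of $(0,T]$. Call the limits $u$ and $p$. Divide~\eqref{eq:conv} by $I_\ve(T)$
and apply dominated convergence, using~\eqref{eq:dom}. The right-hand side tends to
zero because $\P(X_s=0)=0$. Thus, for all $t\in(0,T]$,
\begin{equation}\label{eq:limit}
tu(t)=\int_0^tw(s)u(t-s)\,ds,\qquad
tp(t)=\rho\int_0^tp(s)\,ds,\qquad
\int_0^Tp(s)\,ds=1.
\end{equation}
The last two equations force $\int_0^tp(s)\,ds=(t/T)^\rho$, and hence
$p(t)=\rho T^{-\rho}t^{\rho-1}$.

\smallskip\noindent\emph{Step 3: iteration.}
Let $v=u/p$, so that $v(t)$ is the limit of $\E[\Phi(H_t)\,|\,H_t(0)<\ve]$ along the
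subsequence. Since $0\le H_t(a)\le a^+t+H_t(0)$, we have
$\exp(-t\sum_ic_ia_i^+)\le v(t)\le1$, and so $v(0+)=1$. The first equation
in~\eqref{eq:limit} now reads
\[
v(t)=\int_0^t\E[\Phi(h_{s,X_s});X_s>0]\,v(t-s)\,t^{-\rho}(t-s)^{\rho-1}\,ds.
\]
This is an integral against the stick-breaking law~\eqref{eq:kernel}. Applying it at
$t=L_0,\dots,L_{n-1}$ gives
\[
v(T)=\E\Big[\Phi\Big(\sum_{k=1}^nh_{\ell_k,\xi_k}\Big)v(L_n)\Big],\qquad n\in\N.
\]
Let $n\to\infty$. Since $v(L_n)\to1$ a.s., bounded convergence shows that $v(T)$
equals the right-hand side of~\eqref{eq:goal}. This value does not depend on the
subsequence, so~\eqref{eq:goal} holds.\qed

\appendix

\section{On the mode of convergence}\label{app:fdd}

The convergence to the meander is sometimes stated only for finite-dimensional
distributions (see e.g.\ the proof of~\cite[Thm~2]{UB}). Theorem~\ref{thm:main}
remains true if $X^{\me,T}$ is a c\`adl\`ag limit in this sense. Clearly
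$X_0^{\me,T}=0$, so we need only check that the meander does not jump at $T$ and that
$(X^{\me,T})^*$ is the limit in law of $H_T$ under
$\P^\ve=\P(\,\cdot\,|\,\un X_T>-\ve)$.

Fix $r\in(0,T)$ and put $\kappa_r=\rho^{-1}(r/T)^{\rho-1}$. By~\eqref{eq:two}
and~\eqref{eq:dom}, $p_\ve(r)\le\kappa_rp_\ve(T)$. If an event $A$ depends only on
the increments of $X$ after time $r$, it follows that
\begin{equation}\label{eq:increments}
\P^\ve(A)\le\frac{\P(A)\,p_\ve(r)}{p_\ve(T)}\le\kappa_r\P(A).
\end{equation}
Hence, for $\eta>0$ and $s<T/2$, we have
$\P(|X^{\me,T}_T-X^{\me,T}_{T-s}|>\eta)\le\kappa_{T/2}\P(|X_s|>\eta)$. Letting
$s\downarrow0$ excludes a jump at $T$.

Next, let $M_{r,n}(a)$ be the maximum of $as-X_s$ over $s=0$ and the grid points
$s=r+j(T-r)/n$, $0\le j\le n$. Let $R_{r,n}(a)$ be the supremum of $as-X_s$ over
$[r,T]$ minus its maximum over these grid points. On $\{\un X_T>-\ve\}$,
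\[
0\le H_T(a)-M_{r,n}(a)\le\ve+a^+r+R_{r,n}(a).
\]
The variable $R_{r,n}(a)$ depends only on the increments after $r$ and tends to zero
a.s.\ as $n\to\infty$. By~\eqref{eq:increments}, it tends to zero in
$\P^\ve$-probability, uniformly in $\ve$. For fixed $r$ and $n$, the law of $M_{r,n}$
under $\P^\ve$ converges to that of the same maximum for the meander. That maximum
tends a.s.\ to $(X^{\me,T})^*$ as $n\to\infty$ and then $r\downarrow0$. Letting
$\ve\downarrow0$, $n\to\infty$ and $r\downarrow0$, in this order, gives the required
convergence.

\end{document}
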